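\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\met}{\operatorname{d}}
\newcommand{\Kappa}{\mathrm{K}}
\newcommand{\Iota}{\mathrm{I}}

\begin{document}

\title[Metrics for generalized persistence modules: a short proof]
{A short proof of the metric theorems for generalized persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

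\begin{abstract}
We give a short proof of the theorem of Bubenik, de Silva and Scott that a
sublinear projection or a superlinear family on a preordered set makes the
interleaving distance an extended pseudometric. The proof rests on one identity:
crossing an interleaving, following a structure map, and crossing back gives a
structure map. Two nested applications of this identity replace both diagram
chases of the original argument. The two kinds of metric are treated together,
and the target category is arbitrary. We include the accompanying stability
theorems.
\end{abstract}

\maketitle

\section*{Introduction}

Persistent homology can be used on noisy data because it is stable: nearby
functions have nearby persistence diagrams, as Cohen-Steiner, Edelsbrunner and
Harer showed~\cite{CEH}. Chazal et~al.~\cite{CCGGO} traced this to an algebraic
relation between persistence modules, called interleaving. Lesnick~\cite{Lesnick}
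developed the relation for several parameters, and Bubenik and Scott~\cite{BS}
for arbitrary target categories.

Bubenik, de Silva and Scott~\cite{BdSS} then allowed the indices to range over
any preordered set. They gave two ways of measuring the size of an interleaving,
and proved that each yields a stable extended pseudometric. The substance of this
result is the triangle inequality.

Over the real line the triangle inequality takes one line, in which a shift map
is commuted past an interleaving map~\cite{CdSGO}. Over a preordered set there is
more to do. Translations need not commute, and the composite of two permitted
translations may only be bounded by a permitted one. The proof in~\cite{BdSS}
accordingly has two propositions, one to compose interleavings and one to enlarge
their translations. Each is a chase through a diagram of functors and natural
transformations.

Later treatments place the theorem in larger frameworks. These include categories
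with a flow~\cite{dSMS}, cospans of weighted categories~\cite{BdSS2}, locally
persistent categories~\cite{Scoccola}, and monoidal actions and
$2$-categories~\cite{MN}. To deduce the theorem from a framework one must also
verify its axioms and identify its distance. In~\cite{dSMS}, for example, the
notion of interleaving is weaker, and the distances are shown to agree when the
flow is strict.

This note takes a more elementary route. We replace the triangle identities in
the definition of an interleaving by an equivalent condition: \emph{the operation
$s \mapsto \psi \circ s \circ \varphi$ carries structure maps to structure maps.}
A condition of this form is visibly inherited by composites. It also accepts any
structure map $s$, so the map needed to enlarge a translation can be absorbed
into~$s$. Both propositions then come from one substitution, made twice.

\begin{remark*}
The condition itself is old. Over the real line it appears among the diagrams
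defining a strong interleaving in~\cite{CCGGO}. For a single translation of a
preordered set, Escolar, Meehan and Yoshiwaki verify it while identifying
interleavings with representations of a `shoelace'~\cite[proof of
Theorem~3.6]{EMY}. Our contribution is its use as the whole proof of the general
triangle inequality. Over the real line we claim no saving on~\cite{CdSGO}; the
point is that the general theorem now costs no more than that special case. The
two stability arguments were already immediate, and are those of~\cite{BdSS}.
\end{remark*}

\medskip
{\bf Outline.}
Section~\ref{sec:modules} gives the definitions and states the theorems.
The new proof is in Section~\ref{sec:metrics}. Section~\ref{sec:functions} treats
inverse images. No result from the literature is assumed.

\section{Persistence modules and interleavings}
\label{sec:modules}

\subsection{Generalized persistence modules}

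Fix a preordered set $\cat{P}$ and a category $\cat{D}$. All definitions in this
section follow~\cite{BdSS}.

\begin{itemize}
\item
A \emph{persistence module} is a functor $F: \cat{P} \to \cat{D}$. We call the
morphisms $F(x \leq y): F(x) \to F(y)$ its \emph{structure maps}. A composite of
consecutive structure maps is the structure map from the first index to the last.

\item
A \emph{translation} is a monotone map $\Gamma: \cat{P} \to \cat{P}$ with
$x \leq \Gamma x$ for all~$x$. Translations are closed under composition, are
ordered pointwise, and include the identity~$\Iota$.
\end{itemize}

\begin{definition}
Let $\Gamma, \Kappa$ be translations. A \emph{$(\Gamma,\Kappa)$-interleaving}
between $F$ and $G$ is a pair of families $\varphi_x: F(x) \to G(\Gamma x)$ and
$\psi_x: G(x) \to F(\Kappa x)$ which are natural,
\begin{equation}
\label{eq:nat}
\varphi_y \, F(x \leq y) = G(\Gamma x \leq \Gamma y) \, \varphi_x,
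\qquad
\psi_y \, G(x \leq y) = F(\Kappa x \leq \Kappa y) \, \psi_x,
\end{equation}
and which satisfy the triangle identities
\begin{equation}
\label{eq:tri}
\psi_{\Gamma x} \, \varphi_x = F(x \leq \Kappa\Gamma x),
\qquad
\varphi_{\Kappa x} \, \psi_x = G(x \leq \Gamma\Kappa x).
\end{equation}
\end{definition}

The \emph{reverse} pair $(\psi,\varphi)$ is then a $(\Kappa,\Gamma)$-interleaving
between $G$ and~$F$.

\subsection{Distance and stability}

Either of the following structures on $\cat{P}$ specifies, for each
$\eps \in [0,\infty)$, a set of \emph{$\eps$-translations}.

\begin{itemize}
\item
A \emph{sublinear projection} assigns a number $\omega_\Gamma \in [0,\infty]$ to
each translation, with $\omega_\Iota = 0$ and
$\omega_{\Gamma'\Gamma} \leq \omega_{\Gamma'} + \omega_\Gamma$. It need not be
monotone. The $\eps$-translations are those with $\omega_\Gamma \leq \eps$.

\item
A \emph{superlinear family} assigns a translation $\Omega_\eps$ to each $\eps$,
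with $\Omega_\delta \Omega_\eps \leq \Omega_{\delta+\eps}$. The only
$\eps$-translation is $\Omega_\eps$.
\end{itemize}

In both cases, call $F,G$ \emph{$\eps$-interleaved} if they have a
$(\Gamma,\Kappa)$-interleaving for some $\eps$-translations $\Gamma,\Kappa$.
The \emph{interleaving distance} is
\[
\met(F,G) = \inf \{ \eps \mid \text{$F,G$ are $\eps$-interleaved} \},
\qquad \inf \emptyset = \infty.
\]
This is the distance $\met^\omega$ of~\cite{BdSS} in the first case, and
$\met^\Omega$ in the second. We shall prove all three of the main theorems of
that paper.

\begin{theorem*}[interleaving distance, \ref{thm:metric}]
For every sublinear projection or superlinear family, $\met$ is an extended
pseudometric on the functors $\cat{P} \to \cat{D}$.
\end{theorem*}

\begin{theorem*}[stability, \ref{thm:stability}]
Composing with a functor $\cat{D} \to \cat{E}$ does not increase $\met$.
\end{theorem*}

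\begin{theorem*}[inverse-image stability, \ref{thm:inverse}]
Over a poset of subsets of a Lawvere metric space with enough translations, the
distance between two inverse-image modules is at most the uniform distance
between the functions that define them.
\end{theorem*}

\section{Interleaving metrics}
\label{sec:metrics}

\subsection{Trapezoids}

Naturality and the triangle identities combine into one equation.

\begin{lemma}[The Trapezoid Lemma]
\label{lem:trapezoid}
If $(\varphi,\psi)$ is a $(\Gamma,\Kappa)$-interleaving between $F$ and~$G$, then
\begin{equation}
\label{eq:trap}
\psi_y \; G(\Gamma x \leq y) \; \varphi_x = F(x \leq \Kappa y)
\qquad \text{whenever $\Gamma x \leq y$.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:nat} the left side is
$F(\Kappa\Gamma x \leq \Kappa y)\, \psi_{\Gamma x}\, \varphi_x$, which is
$F(x \leq \Kappa y)$ by~\eqref{eq:tri}.
\end{proof}

The name comes from the picture:
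\[
\xymatrix@R=1.5em@C=1.5em{
F(x) \ar[rrr] \ar[dr]_{\varphi_x} & & & F(\Kappa y) \\
& G(\Gamma x) \ar[r] & G(y) \ar[ur]_{\psi_y}
}
\]
Setting $y = \Gamma x$ recovers the first triangle identity.

\begin{proposition}[composition]
\label{prop:composition}
Let $(\varphi,\psi)$ be a $(\Gamma,\Kappa)$-interleaving between $F$ and~$G$, and
let $(\varphi',\psi')$ be a $(\Gamma',\Kappa')$-interleaving between $G$ and~$H$.
Then $F$ and $H$ have a $(\Lambda,\Theta)$-interleaving for any translations
$\Lambda \geq \Gamma'\Gamma$ and $\Theta \geq \Kappa\Kappa'$.
\end{proposition}

\begin{proof}
Define
\[
\alpha_x = H(\Gamma'\Gamma x \leq \Lambda x)\; \varphi'_{\Gamma x}\; \varphi_x,
\qquad
\beta_z = F(\Kappa\Kappa' z \leq \Theta z)\; \psi_{\Kappa' z}\; \psi'_z .
\]
These families are natural because each factor is. For the leftmost factors,
this holds since their naturality squares consist of structure maps.
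Put $z = \Lambda x$ and apply the Trapezoid Lemma to each bracket in turn:
\begin{align*}
\beta_z \, \alpha_x
&= F(\Kappa\Kappa' z \leq \Theta z)\; \psi_{\Kappa' z}\,
   \big[\, \psi'_z \; H(\Gamma'\Gamma x \leq z)\; \varphi'_{\Gamma x} \,\big]\,
   \varphi_x \\
&= F(\Kappa\Kappa' z \leq \Theta z)\,
   \big[\, \psi_{\Kappa' z}\; G(\Gamma x \leq \Kappa' z)\; \varphi_x \,\big] \\
&= F(\Kappa\Kappa' z \leq \Theta z)\; F(x \leq \Kappa\Kappa' z)
 \;=\; F(x \leq \Theta\Lambda x).
\end{align*}
This is one triangle identity. Reading the two interleavings in reverse, from $H$
to~$F$, exchanges $\alpha$ with $\beta$ and gives the other.
\end{proof}

\subsection{The metric theorems}

We need two facts about $\eps$-translations, both of which restate the
definitions.

\begin{itemize}
\item[(a)]
There is a $0$-translation, namely $\Iota$ or $\Omega_0$.

\item[(b)]
If $\Gamma$ is an $\eps$-translation and $\Gamma'$ is a $\delta$-translation,
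then $\Gamma'\Gamma$ is bounded above by an $(\eps+\delta)$-translation, namely
itself or $\Omega_{\eps+\delta}$.
\end{itemize}

\begin{theorem}
\label{thm:metric}
For every sublinear projection or superlinear family, $\met$ is an extended
pseudometric on the functors $\cat{P} \to \cat{D}$.
\end{theorem}

\begin{proof}
Reversing interleavings shows that $\met$ is symmetric. If $\Gamma$ is a
$0$-translation, the structure maps $\varphi_x = \psi_x = F(x \leq \Gamma x)$
interleave $F$ with itself, so $\met(F,F) = 0$. If $F,G$ are $\eps$-interleaved
and $G,H$ are $\delta$-interleaved, then (b) lets us choose
$(\eps+\delta)$-translations $\Lambda, \Theta$ in
Proposition~\ref{prop:composition}. Hence $\met(F,H) \leq \eps + \delta$.
Taking infima gives $\met(F,H) \leq \met(F,G) + \met(G,H)$.
\end{proof}

\begin{theorem}
\label{thm:stability}
For every functor $T: \cat{D} \to \cat{E}$ we have
$\met(TF,TG) \leq \met(F,G)$.
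\end{theorem}

\begin{proof}
Applying $T$ to \eqref{eq:nat} and \eqref{eq:tri} turns an interleaving between
$F,G$ into an interleaving between $TF,TG$ with the same translations.
\end{proof}

This completes the proof of the first two theorems. The following example shows
why it helps to work with trapezoids. The calculation in
Proposition~\ref{prop:composition} uses only \eqref{eq:trap}, whereas the
triangle identities do not pass to composites without further help from
naturality.

\begin{example}
Take $\cat{P} = \mathbb{Z}$, and let $F = G = H$ be the constant module of vector
spaces with value~$\mathbb{Q}$. Let $\Gamma, \Kappa, \Gamma'$ all be
$x \mapsto x+1$, and let $\Kappa' = \Iota$. Set $\varphi_x = (-1)^x$,
$\psi_x = (-1)^{x+1}$ and $\varphi'_x = \psi'_x = 1$. Both pairs satisfy
\eqref{eq:tri}, although the first is not natural. The composite round trip is
$\psi_{x+2}\, \psi'_{x+2}\, \varphi'_{x+1}\, \varphi_x = -1$, which is not a
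structure map.
\end{example}

\section{Functions into a metric space}
\label{sec:functions}

\subsection{Subsets}

Let $(M,d_M)$ be a Lawvere metric space. Thus $d_M$ takes values in $[0,\infty]$,
vanishes on the diagonal and satisfies the triangle inequality, but need not be
symmetric. Let $\cat{P}$ be a collection of subsets of~$M$, ordered by inclusion,
and put
\[
\omega_\Gamma = \sup_{A \in \cat{P}} \; \sup_{m \in \Gamma A} \;
\inf_{a \in A} d_M(a,m),
\qquad \sup\emptyset = 0.
\]
This is a sublinear projection. Taking $a = m$ shows that $\omega_\Iota = 0$.
If $r > \omega_\Gamma$, $r' > \omega_{\Gamma'}$ and $m \in \Gamma'\Gamma A$, then
we can choose $b \in \Gamma A$ with $d_M(b,m) < r'$, and then $a \in A$ with
$d_M(a,b) < r$. Hence $\omega_{\Gamma'\Gamma} \leq r + r'$.

\begin{definition}[\cite{BdSS}]
The poset $\cat{P}$ has \emph{enough translations} if, whenever
$0 \leq \eps < \eta$, some translation $\Gamma$ with $\omega_\Gamma \leq \eta$
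satisfies
\begin{equation}
\label{eq:enough}
a \in A \text{ and } d_M(a,m) \leq \eps
\quad \To \quad m \in \Gamma A
\qquad (A \in \cat{P},\; m \in M).
\end{equation}
\end{definition}

\subsection{Inverse images}

Let $X$ be a topological space and let $f,g: X \to M$ be arbitrary functions.
The subspaces $F(A) = f^{-1}(A)$ and $G(A) = g^{-1}(A)$, with their inclusions,
form persistence modules $F,G: \cat{P} \to \cat{Top}$. Write
\[
\met_\infty(f,g) = \sup_{x \in X} \,
\max \big( d_M(f(x),g(x)),\, d_M(g(x),f(x)) \big).
\]

\begin{theorem}
\label{thm:inverse}
If $\cat{P}$ has enough translations, then for every functor
$T: \cat{Top} \to \cat{E}$,
\[
\met(TF,TG) \leq \met(F,G) \leq \met_\infty(f,g).
\]
\end{theorem}

\begin{proof}
The first inequality is Theorem~\ref{thm:stability}. For the second we may assume
that $\eps = \met_\infty(f,g)$ is finite. Given $\eta > \eps$, choose $\Gamma$ as
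in~\eqref{eq:enough}. Then $F(A) \subseteq G(\Gamma A)$ and
$G(A) \subseteq F(\Gamma A)$ for all $A \in \cat{P}$. These inclusions form a
$(\Gamma,\Gamma)$-interleaving, since both sides of each equation in
\eqref{eq:nat} and \eqref{eq:tri} are the same inclusion of subspaces of~$X$.
So $\met(F,G) \leq \eta$ for every $\eta > \eps$.
\end{proof}

\section*{Closing Remarks}

The change from triangles to trapezoids has a familiar model. An adjunction can
be described by a unit and counit, or by a correspondence between hom-sets, and
the second description makes it evident that adjunctions
compose~\cite[Chapter~IV]{MacLane}. The triangle identities are the unit form of
an interleaving, and \eqref{eq:trap} is its hom-set form.

Two further statements of~\cite{BdSS} follow without more work. Their monotonicity
proposition is the case of Proposition~\ref{prop:composition} in which the second
interleaving is the identity. Also, fact~(b) holds unchanged when $\eps$ and
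$\delta$ are vectors in $[0,\infty)^n$. So the same proposition gives their
triangle inequality for vector persistence.

\end{document}
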